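\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathbf h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newenvironment{proof}{\noindent{\bf Proof :} }{\hfill $\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short construction of minimal $n$-submanifolds of $\C^n$\\ with planar ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Which configurations of affine planes occur as the ends of a complete minimal submanifold of Euclidean space? For surfaces, complex analysis supplies many answers. For instance, the graph of a sum of $k$ simple poles is an embedded minimal surface in $\C^2$ with $k+1$ planar ends. Arezzo and Pacard \cite{AP} obtained analogues of these surfaces in every dimension $n\geq 3$ by a gluing construction. The purpose of this paper is to give a much shorter proof of their theorem.

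\medskip

The building block is the hyperbola $H_{\cR}$, $\cR\in O(n)$, which is the image of
\[
(s,\Theta)\in \Big(0,\frac{\pi}{n}\Big)\times S^{n-1}\longmapsto
(\sin ns)^{-1/n}\,(\cos s\,\Theta+i\sin s\,\cR\Theta)\in\C^n .
\]
It is congruent to the special Lagrangian submanifold $H_I$ of Harvey and Lawson \cite{HL}, the most symmetric of Lawlor's necks \cite{Law}.

Fix distinct points $x_1,\ldots,x_k\in\R^n$, matrices $\cR_1,\ldots,\cR_k\in O(n)$ and a matrix $\cA_0\in M_n(\R)$. The planes to be desingularized are $\Pi_0:=\R^n\subset\C^n$ and
\[
\Pi_j:=\Big\{x_j+\cos\frac{\pi}{n}\,x+i\sin\frac{\pi}{n}\,\cR_jx\ :\ x\in\R^n\Big\},
\qquad j=1,\ldots,k .
\]
For $j\neq j'$ put $\xi_{jj'}:=(x_j-x_{j'})/|x_j-x_{j'}|$. Let $\Gamma=(\gamma_{jj'})$ be the $k\times k$ matrix with zero diagonal and
\[
\gamma_{jj'}:=\frac{1}{|x_j-x_{j'}|^n}\int_{S^{n-1}}
\big(\cR_j\Theta\cdot\cR_{j'}\Theta
-n\,(\Theta\cdot\cR_j\xi_{jj'})(\Theta\cdot\cR_{j'}\xi_{jj'})\big)\,d\theta ,
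\]
and let $\Lambda\in\R^k$ have components $\lambda_j:=-\int_{S^{n-1}}\cA_0\Theta\cdot\cR_j\Theta\,d\theta$. The hypotheses are:
\begin{itemize}
\item[(H1)] $\xi_{jj'}$ is not in the image of $I-\cR_{j'}^{-1}\cR_j$, for all $j\neq j'$;
\item[(H2)] $\det\Gamma\neq0$;
\item[(H3)] all the components of $\alpha:=\Gamma^{-1}\Lambda$ are positive.
\end{itemize}

\begin{theorem}[Arezzo--Pacard]\label{th:main}
Let $n\geq3$ and suppose that (H1)--(H3) hold. For every sufficiently small $\e>0$ there is a complete submanifold $\Sigma_\e\subset\C^n$, diffeomorphic to $S^n$ minus $k+1$ points and of finite total curvature, with the following properties.
\begin{enumerate}
\item[(i)] $\Sigma_\e$ is minimal and embedded.
\item[(ii)] Its $k+1$ ends are planar. They are asymptotic to $\{x+i\e\cA_0x : x\in\R^n\}$ and to translates of $\Pi_1,\ldots,\Pi_k$.
\item[(iii)] When $\e\to0$, $\Sigma_\e\to\Pi_0\cup\ldots\cup\Pi_k$ smoothly on compact subsets of $\C^n\setminus\{x_1,\ldots,x_k\}$.
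\item[(iv)] When $\e\to0$, $\e^{-1/n}(\Sigma_\e-x_j)\to(n\alpha_j)^{1/n}H_{\cR_j}$ smoothly on compact subsets of $\C^n$, for each $j$.
\end{enumerate}
\end{theorem}

The factor in (iv) corrects a misprint in \cite{AP}, as explained in Section~\ref{se:comments}.

\medskip

The proof in \cite{AP} solves boundary value problems on $k+1$ pieces and matches their Cauchy data with the help of smoothing operators. Its linear theory uses the explicit Jacobi system of the hyperbola, the spectrum of the Hodge Laplacian of the sphere, indicial roots, and an injectivity result which needs a separate argument when $n=3$. We use none of these. We perturb a single complete approximate solution, relying on three observations.
\begin{enumerate}
\item Each neck is congruent to a minimal Lagrangian submanifold, even though $\Sigma_\e$ need not be. Its decaying Jacobi fields therefore come from harmonic functions, and a reflection argument shows that dilation gives all of them.
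\item A sum of powers of the distances to the necks is a barrier on the whole approximate solution. This reduces the linear analysis to compact parts of the necks.
\item The equation $\Gamma\alpha=\Lambda$ comes from one application of Green's formula on the hyperbola.
\end{enumerate}

The superposition of dipoles used in Section~\ref{se:approx}, and the matrix $\Gamma$ to which it leads, are taken from \cite{AP}. The relation between Jacobi fields of minimal Lagrangian submanifolds and harmonic $1$-forms is classical \cite{Oh,McL}, and we recall its proof. Solving modulo a finite dimensional space and then adjusting parameters is the Lyapunov--Schmidt scheme, in the form familiar from the work of Kapouleas \cite{Kap}. Uniform linear estimates are obtained by contradiction, as in \cite{MP,AP}.

Lawlor necks have been used to desingularize special Lagrangian submanifolds by Butscher \cite{But}, D.~Lee \cite{Lee} and Joyce \cite{Joy}, among others. The closest result is due to Pacini \cite{Pac}, who treats configurations of special Lagrangian planes in $\C^n$. These works use Lagrangian deformations and do not cover Theorem~\ref{th:main}, in which the planes need not be Lagrangian. Li and Wang \cite{LW} have recently proved a uniqueness theorem for Lawlor necks among stationary cycles, which we do not need.

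\section{Comments and notation}\label{se:comments}

\subsection{Comments on the statement}

In the arXiv version of \cite{AP}, the limit in (iv) is printed as $\alpha_jH_{\cR_j}$. The necks constructed there are, however, hyperbolas scaled by $(n\beta_j\e)^{1/n}$ with $\beta_j$ close to $\alpha_j$ (see Sections 6, 14 and 21 of that paper), in agreement with our statement. Homogeneity points to the same correction: replacing $(\e,\cA_0)$ by $(\e/t,t\cA_0)$ preserves the ends and the products $\e\alpha_j$, but not $\e^{1/n}\alpha_j$.

A point common to $\Pi_j$ and $\Pi_{j'}$ would give $x_j-x_{j'}=\cos\frac{\pi}{n}\,(\cR_{j'}^{-1}\cR_j-I)x$ for some $x$. So (H1) implies that the affine planes $\Pi_1,\ldots,\Pi_k$ are disjoint, hence at positive distance from each other. We use this only to prove embeddedness. Examples satisfying (H1)--(H3) are given in \cite[Section 2]{AP}.

\subsection{The mean curvature operator}

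The real scalar product is denoted by a dot. On a submanifold, $\perp$ is the normal projection, $B$ the second fundamental form, $\h=\mathrm{tr}\,B$ the mean curvature vector, $\Delta$ the Laplacian and $\Delta^\perp$ the connection Laplacian of the normal bundle. Finite total curvature means that $|B|^n$ is integrable. For a normal field $V$ and an orthonormal tangent frame $(e_a)$ we put
\[
\cB V:=\sum_{a,b}\big(B(e_a,e_b)\cdot V\big)\,B(e_a,e_b),\qquad L:=\Delta^\perp+\cB .
\]
Let $\mathcal H(V)$ be the mean curvature vector of $z\mapsto z+V(z)$, projected on the normal bundle of the original submanifold. In its linearization at $0$, the variation of the metric contributes $2\cB V$, and the remaining term is $(\Delta V)^\perp=\Delta^\perp V-\cB V$. Thus
\begin{equation}\label{eq:HV}
\mathcal H(V)=\h+LV+Q(V),
\end{equation}
where $Q$ vanishes to second order at $0$.

Expansions at infinity may always be differentiated, each derivative lowering the order by one. Throughout the paper we fix a weight
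\[
2-n<\delta<\frac{2-n}{2}.
\]
The analytic tools we take for granted are the maximum principle, the Schauder theory and regularity of elliptic systems with scalar principal part, the Fredholm alternative, and the fixed point theorems of Banach and Brouwer.

\section{The hyperbola}\label{se:hyp}

In this section and the next, $N:=(nb)^{1/n}H_{\cR}$ with $b>0$. The isometry $x+iy\mapsto x+i\cR y$ reduces the study of $N$ to the case $\cR=I$, in which
\[
N=\big\{z=|z|\,e^{is}\Theta\ :\ |z|^n\sin ns=nb,\ \ 0<s<\pi/n,\ \ \Theta\in S^{n-1}\big\}.
\]
The tangent space is then spanned by $e^{i(1-n)s}\Theta$ and $e^{is}\,T_\Theta S^{n-1}$, so it is the image of $\R^n$ by an element of $SU(n)$. A submanifold with this property is Lagrangian and minimal \cite{HL}. The reflection $z\mapsto e^{i\pi/n}\bar z$ exchanges the lower end $s\to0$ and the upper end $s\to\pi/n$.

\medskip

{\bf The lower end.} If $|z|e^{is}=r+i\phi$, the equation of $N$ reads $\mathrm{Im}\,(1+i\phi/r)^n=nb\,r^{-n}$. For large $r$, this makes $\phi/r$ an odd analytic function of $br^{-n}$, with derivative $1$ at $0$. Hence, for any $\cR$, the lower end is a graph $\{x+if(x):|x|\geq r_0\}$ with
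\begin{equation}\label{eq:f}
f(x)=b\,\cR\frac{x}{|x|^n}+O(|x|^{1-3n}).
\end{equation}
Here $r_0$ is large, and $r_0$ and the estimates are uniform for $b$ in a compact subset of $(0,\infty)$. We call the rest of $N$ the \emph{cap}. We fix a smooth function $\chi$ on $\R^n$ which is $0$ for $|x|\leq2r_0$ and $1$ for $|x|\geq3r_0$. When regarded as a function on $N$, $\chi$ equals $\chi(x)$ on the lower end and $0$ on the cap.

\medskip

{\bf Dilations.} Since the dilates of $N$ are minimal, $Z:=z^\perp$ satisfies $LZ=0$. Its length is $|z|\sin ns=nb\,|z|^{1-n}$. On the lower end the vector $x+i\,(x\cdot\nabla) f$ is tangent to $N$, and so
\begin{equation}\label{eq:Z}
Z=\big(i\,(f-(x\cdot\nabla) f)\big)^\perp=i\,nb\,\cR\frac{x}{|x|^n}+O(|x|^{1-2n}).
\end{equation}
By symmetry $Z=O(|z|^{1-n})$ on both ends. Fix a nonzero smooth function $\psi(s)\geq0$ with compact support in $(\frac{\pi}{2n},\frac{\pi}{n})$, and let $\zeta$ be the multiple of $\psi Z$ for which $\int_N\zeta\cdot Z=1$. It is supported in the cap.

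\section{Jacobi fields}

A $C^2$ normal field $V$ on $N$ will be called \emph{decaying} if $|V|+|z|\,|\nabla V|\leq C|z|^\delta$.

\begin{proposition}\label{pr:kernel}
Every decaying solution of $LV=0$ on $N$ is a multiple of $Z$.
\end{proposition}

\begin{proof}
We may take $\cR=I$.

{\bf Step 1.} As $N$ is Lagrangian, multiplication by $i$ is a parallel isometry from the tangent to the normal bundle, and $B(T,T')\cdot iT''$ is symmetric in the tangent vectors $T,T',T''$. This symmetry and the Gauss equation give
\[
\cB(iT)\cdot iT'=\sum_aB(e_a,T)\cdot B(e_a,T')=-\mathrm{Ric}(T,T').
\]
Write $V=iT$ and let $\omega$ be the $1$-form dual to $T$. By the Weitzenb\"ock formula $dd^*+d^*d=\nabla^*\nabla+\mathrm{Ric}$, the equation $LV=0$ means that $(dd^*+d^*d)\,\omega=0$. Take the scalar product with $\omega$ and integrate over $N\cap\{|z|\leq r\}$. The boundary terms are $O(r^{n-2+2\delta})$ and tend to $0$, so $d\omega=0$ and $d^*\omega=0$. Since $n\geq3$, $N$ is simply connected. Therefore $\omega=du$, where $u$ is harmonic and $|du|\leq C|z|^\delta$.

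{\bf Step 2.} Let $e\in\R^n$ be a unit vector and $\sigma$ the isometry of $N$ which reflects $\Theta$ across $e^\perp$. The function $v:=u-u\circ\sigma$ is harmonic. So is the coordinate function $x\cdot e=|z|\cos s\,(\Theta\cdot e)$, because $N$ is minimal. The points $z$ and $\sigma z$ are joined, in the sphere where $s$ is constant, by an arc of length at most $\pi|z|\,|\Theta\cdot e|$. Since $\cos s\geq1/2$, we get
\[
|v|\leq C\,|z|^\delta\,|x\cdot e| .
\]
In particular $|v|\leq Cr^\delta\,x\cdot e$ on the boundary of $N\cap\{x\cdot e\geq0,\ |z|\leq r\}$. By the maximum principle the same bound holds inside. Letting $r\to\infty$ gives $v=0$.

As $e$ was arbitrary, $u$ depends on $s$ only, and $\Delta u=0$ is a first order linear differential equation for $u'$. So the decaying solutions form a space of dimension at most one. This space contains $Z$.
\end{proof}

We next compute the obstruction to tilting the lower end by a matrix $\cA\in M_n(\R)$. Set $W_{\cA}:=(i\,\chi\,\cA x)^\perp$.

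\begin{lemma}\label{le:green}
If $V$ is decaying and $L(W_{\cA}+V)=c\,\zeta$ with $c\in\R$, then
\[
c=n^2\,b\int_{S^{n-1}}\cA\Theta\cdot\cR\Theta\,d\theta .
\]
\end{lemma}

\begin{proof}
Put $U:=W_{\cA}+V$, and cut both ends of $N$ along the spheres of radius $r$ in their asymptotic planes. For large $r$, Green's formula on the resulting compact domain $N_r$, with conormal $\nu$, gives
\[
c=\int_{N_r}(LU\cdot Z-U\cdot LZ)=\int_{\partial N_r}(\partial_\nu U\cdot Z-U\cdot\partial_\nu Z).
\]
The contribution of $V$ is $O(r^{\delta-1})$. That of $W_{\cA}$ comes from the lower end. There $W_{\cA}=i\,r\cA\Theta+O(r^{1-n})$, and $Z=i\,nb\,r^{1-n}\cR\Theta+O(r^{1-2n})$ by (\ref{eq:Z}). It therefore tends to $nb\,(1+(n-1))\int\cA\Theta\cdot\cR\Theta\,d\theta$.
\end{proof}

\begin{lemma}\label{le:inj}
If $V$ is decaying and $LV=\big(\int_NV\cdot\zeta\big)\,\zeta$, then $V=0$.
\end{lemma}

\begin{proof}
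Lemma~\ref{le:green} with $\cA=0$ gives $\int V\cdot\zeta=0$. Hence $LV=0$, and $V$ is a multiple of $Z$ by Proposition~\ref{pr:kernel}. This multiple is zero since $\int Z\cdot\zeta=1$.
\end{proof}

\section{The approximate solution}\label{se:approx}

We dilate the configuration by $\e^{-1/n}$, so that the necks have size of order one and lie near the points $p_j:=\e^{-1/n}x_j$. By (H3) we can fix a closed ball $K\subset(0,\infty)^k$ centered at $\alpha$. For $\beta\in K$, let $N_j$, $f_j$, $\zeta_j$ be the objects of Section~\ref{se:hyp} with $b=\beta_j$ and $\cR=\cR_j$. From now on $\e$ is small, and the constants $c,C>0$ depend neither on $\e$ nor on $\beta$.

Write $r_j:=|x-p_j|$. On the set where all $r_j\geq r_0$, we superpose the lower ends:
\[
F(x):=\e\,\cA_0x+\sum_{j=1}^kf_j(x-p_j).
\]
The function $g_j(x):=F(p_j+x)-f_j(x)$ extends smoothly across $x=0$. By (\ref{eq:f}), $g_j(0)=O(\e^{1-1/n})$ and
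\begin{equation}\label{eq:g}
\e^{-1}\big(g_j(x)-g_j(0)\big)\longrightarrow\cA_jx,\qquad
\cA_j:=\cA_0+\sum_{j'\neq j}\beta_{j'}\,
\frac{\cR_{j'}\,(I-n\,\xi_{jj'}\xi_{jj'}^{T})}{|x_j-x_{j'}|^n},
\end{equation}
as $\e\to0$, in $C^\infty_{loc}(\R^n)$ and uniformly in $\beta$. The formula $\int(v\cdot\Theta)(w\cdot\Theta)\,d\theta=\frac1n|S^{n-1}|\,v\cdot w$ shows that $(\xi\cdot\Theta)(\cR_{j'}\xi\cdot\cR_j\Theta)$ and $(\Theta\cdot\cR_j\xi)(\Theta\cdot\cR_{j'}\xi)$ have the same integral over the sphere. Hence
\begin{equation}\label{eq:Gamma}
\int_{S^{n-1}}\cA_j\Theta\cdot\cR_j\Theta\,d\theta=(\Gamma\beta-\Lambda)_j .
\end{equation}

For $r_0\leq|x|\leq3r_0$ we replace $F(p_j+x)$ by
\[
g_j(0)+f_j(x)+\chi(x)\big(g_j(x)-g_j(0)\big).
\]
Near its $j$-th boundary component, the graph $G$ of the modified function coincides with $q_j+N_j$, where $q_j:=p_j+ig_j(0)$. We attach to it the cap of $q_j+N_j$, for each $j$, and call the result $M=M_{\e,\beta}$. This is a properly immersed copy of $S^n$ minus $k+1$ points, which depends smoothly on $\beta$. We regard $\zeta_j$ as a normal field on $M$, supported in the $j$-th cap, and we use the weight
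\[
\rho(z):=\min_j|z-q_j| .
\]

The $j$-th cap stays within a bounded distance of $\e^{-1/n}\Pi_j$. As $x_{j'}\notin\Pi_j$ for $j'\neq j$, it is at distance at least $c\,\e^{-1/n}$ from $q_{j'}$. On $G$, which has bounded slope, $\rho$ is comparable to $\min_jr_j$. Consequently $\rho\geq c$. Moreover, for fixed $r$ and small $\e$, the set $\{\rho\leq r\}\subset M$ is covered by the images of compact parts of the $N_j$, of bounded size, under the maps
\begin{equation}\label{eq:param}
z\in N_j\longmapsto q_j+z+i\,\chi\,\big(g_j(x)-g_j(0)\big).
\end{equation}
By (\ref{eq:g}), the last term is $i\,\e\,\chi\,\cA_jx+o(\e)$ in $C^\infty_{loc}$.

Consider a sequence along which $\e\to0$ and $\beta$ converges. We transplant fields from $M$ to $N_j$ by (\ref{eq:param}), identify $N_j$ with its limit by dilation, and speak of convergence \emph{on the $j$-th neck}. Since $N_j$ is minimal, a tangential variation does not change its mean curvature to first order. Thus (\ref{eq:HV}) shows that the mean curvature of $M$ satisfies
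\begin{equation}\label{eq:hlim}
\e^{-1}\,\h\longrightarrow L\,W_{\cA_j}\qquad\mbox{in $C^\infty_{loc}$ on the $j$-th neck.}
\end{equation}

\begin{lemma}\label{le:error}
On $M$ we have, for every $m\geq0$,
\[
|\nabla^mB|\leq C_m\,\rho^{-n-1-m},\qquad|\nabla^m\h|\leq C_m\,\e\,\rho^{-n-1-m}.
\]
\end{lemma}

\begin{proof}
The first bound follows from (\ref{eq:f}), applied to both ends of each hyperbola, and from (\ref{eq:g}). The second is trivial on the caps, and follows from (\ref{eq:param}) on the annuli $r_0\leq r_j\leq3r_0$.

The rest of $M$ is the graph of $F$, so that $\h=(i\,a(\nabla F):\nabla^2F)^\perp$, where $a(P):=(I+P^TP)^{-1}$ is the inverse of the metric. Write $f_j$ for $f_j(\cdot-p_j)$. Each $f_j$ has a minimal graph, hence
\[
a(\nabla F):\nabla^2F=\sum_j\big(a(\nabla F)-a(\nabla f_j)\big):\nabla^2f_j .
\]
The $j$-th term is bounded by $C\big(\e+\sum_{j'\neq j}r_{j'}^{-n}\big)\,r_j^{-n-1}$. At least one of $r_j$ and $r_{j'}$ exceeds $c\,\e^{-1/n}$, so this is at most $C\e\rho^{-n-1}$. Each differentiation gains a factor $\rho^{-1}$.
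\end{proof}

\begin{lemma}\label{le:chord}
If $z,z'\in M$ and $|z-z'|\leq1$, their distance in $M$ is at most $C|z-z'|$.
\end{lemma}

\begin{proof}
By (H1), distinct caps are at distance at least $c\,\e^{-1/n}$ from each other. If $z$ is in the $j$-th cap and $z'\in G$, then
\[
|\mathrm{Im}\,z|\geq c\,|z-q_j|-C,\qquad|\mathrm{Im}\,z'|\leq C+C\e\,|z'-q_j| ,
\]
which forces both points to lie within a bounded distance of $q_j$.

So in all cases the two points lie together in $G$, or in the upper end of one cap, or in a bounded neighborhood of some $q_j$. The first two are graphs of bounded slope over the complement of well separated balls. In the third, $M$ is a $C^1$-small perturbation of a compact part of the embedded submanifold $q_j+N_j$. The claim holds in each case.
\end{proof}

\section{Mapping properties of the linearized operator}

By Lemma~\ref{le:error}, each $z\in M$ has a neighborhood which, after dilation by $1/\rho(z)$, is a graph over a ball of fixed small radius in $T_zM$, with uniform bounds on the derivatives of each order. For a normal field $V$, let $|V|_{m,z}$ be its $C^{m,1/2}$ norm in this chart, as a $\C^n$-valued function. We denote by $\mathcal C^m_\mu$ the Banach space of normal fields for which
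\[
\|V\|_{m,\mu}:=\sup_{z\in M}\,\rho(z)^{-\mu}\,|V|_{m,z}
\]
is finite. Interior Schauder estimates in these charts give
\begin{equation}\label{eq:schauder}
\|V\|_{2,\delta}\leq C\big(\|\Delta^\perp V\|_{0,\delta-2}+\sup\rho^{-\delta}|V|\big).
\end{equation}
Ascoli's theorem gives the following compactness property.
\begin{itemize}
\item[($*$)] If $\e\to0$, $\beta$ converges and $\|V\|_{2,\delta}$ stays bounded, then a subsequence of the fields $V$ converges in $C^2_{loc}$, on each neck, to a decaying normal field on $N_j$.
\end{itemize}

\begin{lemma}\label{le:laplace}
The operator $\Delta^\perp:\mathcal C^2_\delta\to\mathcal C^0_{\delta-2}$ is invertible, and its inverse has norm at most $C$.
\end{lemma}

\begin{proof}
For $d:=|z-q_j|$ we have on $M$
\[
\Delta d^{\,\delta}=\delta\,d^{\,\delta-2}\big(n+(\delta-2)|\nabla d|^2+(z-q_j)\cdot\h\big)
\leq\delta\,(n-2+\delta)\,d^{\,\delta-2}+|\delta|\,|\h|\,d^{\,\delta-1},
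\]
and $\delta\,(n-2+\delta)<0$. In view of Lemma~\ref{le:error}, the function $w:=\sum_j|z-q_j|^\delta$ satisfies, for small $\e$,
\[
\rho^\delta\leq w\leq k\,\rho^\delta,\qquad\Delta w\leq-c\,\rho^{\delta-2}.
\]
Suppose that $|\Delta^\perp V|\leq\rho^{\delta-2}$. Wherever $V\neq0$ we have Kato's inequality $\Delta|V|\geq-|\Delta^\perp V|$, so $|V|-2w/c$ has no positive interior maximum. It follows that $|V|\leq2w/c$ if $V$ tends to $0$ at infinity, or if $V$ is defined on a compact domain and vanishes on its boundary.

The first case and (\ref{eq:schauder}) give injectivity and the bound. For surjectivity, solve the Dirichlet problem on smooth compact domains exhausting $M$, which is possible because $-\Delta^\perp$ is positive there. The second case and the interior estimates allow us to pass to the limit.
\end{proof}

The dilations of the necks prevent $L$ from having a uniformly bounded inverse. We remove this degeneracy by setting
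\[
\tilde LV:=LV-\sum_{j=1}^k\Big(\int_MV\cdot\zeta_j\Big)\,\zeta_j .
\]

\begin{proposition}\label{pr:linear}
For small $\e$, the operator $\tilde L:\mathcal C^2_\delta\to\mathcal C^0_{\delta-2}$ is invertible, and its inverse has norm at most $C$.
\end{proposition}

\begin{proof}
The coefficients of $\cB$ are of order $\rho^{-2n-2}$, and the $\zeta_j$ are supported where $\rho\leq C$. Hence, for all large $r$,
\[
\|(\tilde L-\Delta^\perp)V\|_{0,\delta-2}\leq C\,\|V\|_{C^1(\{\rho\leq r\})}+C\,r^{-2n}\,\|V\|_{2,\delta}.
\]
By Ascoli's theorem $\tilde L-\Delta^\perp$ is compact, so $\tilde L$ is Fredholm of index $0$ by Lemma~\ref{le:laplace}. It thus suffices to prove that $\|V\|_{2,\delta}\leq C\|\tilde LV\|_{0,\delta-2}$. The same lemma shows that, for $r$ fixed large enough,
\begin{equation}\label{eq:local}
\|V\|_{2,\delta}\leq C\big(\|\tilde LV\|_{0,\delta-2}+\|V\|_{C^1(\{\rho\leq r\})}\big).
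\end{equation}
If the desired estimate failed, there would be a sequence with $\e\to0$, $\beta$ convergent, $\|V\|_{2,\delta}=1$ and $\|\tilde LV\|_{0,\delta-2}\to0$. The limits provided by ($*$) satisfy the hypotheses of Lemma~\ref{le:inj}, so they all vanish. The right hand side of (\ref{eq:local}) then tends to $0$ along a subsequence, which is absurd.
\end{proof}

\section{Gluing procedure}

\subsection{The nonlinear problem}

\begin{proposition}\label{pr:nonlinear}
For small $\e$ and all $\beta\in K$, there are a normal field $V$ on $M_{\e,\beta}$ and real numbers $c_j=c_j(\e,\beta)$ such that
\begin{equation}\label{eq:nonlinear}
\mathcal H(V)=\sum_{j=1}^kc_j\,\zeta_j,\qquad\|V\|_{2,\delta}\leq C\e .
\end{equation}
The $c_j$ are continuous in $\beta$ and, as $\e\to0$,
\begin{equation}\label{eq:balance}
\e^{-1}c_j(\e,\beta)\longrightarrow n^2\beta_j\,(\Gamma\beta-\Lambda)_j\qquad\mbox{uniformly on }K.
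\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} We require that $c_j=\int_MV\cdot\zeta_j$. By (\ref{eq:HV}), the equation becomes
\begin{equation}\label{eq:fixed}
V=-\tilde L^{-1}\big(\h+Q(V)\big).
\end{equation}
In the chart at $z$, $\rho(z)\,\mathcal H(V)$ is a smooth function of the point and of the $2$-jet of $V/\rho(z)$, with uniform bounds when this jet is small. Moreover $|V/\rho(z)|_{2,z}\leq\rho(z)^{\delta-1}\|V\|_{2,\delta}$. Since $\rho^{2\delta-3}\leq C\rho^{\delta-2}$, Taylor's formula gives
\[
\|Q(V)-Q(V')\|_{0,\delta-2}\leq C\,\big(\|V\|_{2,\delta}+\|V'\|_{2,\delta}\big)\,\|V-V'\|_{2,\delta}
\]
for small $V$ and $V'$. Also $\|\h\|_{0,\delta-2}\leq C\e$ by Lemma~\ref{le:error}. By Proposition~\ref{pr:linear}, the right hand side of (\ref{eq:fixed}) is therefore a $\frac12$-contraction of a closed ball of $\mathcal C^2_\delta$ centered at $0$, whose radius $\tau$ does not depend on $\e$ or $\beta$. Its fixed point has norm at most $C\e$.

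{\bf Step 2.} Fix $\e$ and let $\beta\to\bar\beta$. Any subsequence of the corresponding solutions has a further subsequence which converges in $C^2_{loc}$ to a solution on $M_{\e,\bar\beta}$, of norm at most $C\e<\tau$. By uniqueness, the limit is the fixed point associated with $\bar\beta$. Thus the $c_j$ are continuous.

{\bf Step 3.} Now let $\e\to0$ and $\beta\to\bar\beta$. By ($*$), we may assume that $\e^{-1}V$ converges on the $j$-th neck to a decaying field $\bar V$, and then $\e^{-1}c_j$ converges to some $\bar c_j$. Divide (\ref{eq:nonlinear}) by $\e$ and use (\ref{eq:hlim}) and $\|Q(V)\|_{0,\delta-2}\leq C\e^2$. In the limit,
\[
L\,(W_{\cA_j}+\bar V)=\bar c_j\,\zeta_j\qquad\mbox{on }N_j ,
\]
all objects being evaluated at $\bar\beta$. Lemma~\ref{le:green} and (\ref{eq:Gamma}) give $\bar c_j=n^2\bar\beta_j\,(\Gamma\bar\beta-\Lambda)_j$. As $K$ is compact, this proves (\ref{eq:balance}).
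\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

{\bf Choice of the neck sizes.} Let $\Phi_\e(\beta)\in\R^k$ have components $c_j(\e,\beta)/(n^2\beta_j\,\e)$. By (H2) and (\ref{eq:balance}), the continuous map
\[
\beta\longmapsto\beta-\Gamma^{-1}\Phi_\e(\beta)
\]
converges uniformly on $K$ to the constant $\alpha$. For small $\e$ it sends $K$ into itself, so Brouwer's theorem provides a fixed point $\beta(\e)$, and $\beta(\e)\to\alpha$. For this choice of $\beta$ all the $c_j$ vanish, that is, $\mathcal H(V)=0$. We set
\[
\Sigma_\e:=\e^{1/n}\,\{z+V(z):z\in M_{\e,\beta(\e)}\}.
\]

{\bf Minimality and embeddedness.} We have $|V|+|\nabla V|\leq C\e$. Hence $z\mapsto z+V(z)$ is a proper immersion whose normal spaces are close to those of $M$. They project injectively onto the latter, so $\mathcal H(V)=0$ implies that the immersion is minimal. By elliptic regularity $\Sigma_\e$ is smooth.

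If $z+V(z)=z'+V(z')$, then $|z-z'|\leq C\e$, and Lemma~\ref{le:chord} yields
\[
|z-z'|=|V(z)-V(z')|\leq C\e\,|z-z'| .
\]
So $|z-z'|=0$, and by the same lemma $z$ and $z'$ are the same point of $M$. Thus $\Sigma_\e$ is properly embedded, hence complete, and it is diffeomorphic to $M$. This proves (i) and the statement on the topology.

\medskip

{\bf The ends.} The ends of $M$ are graphs of functions of order $\rho^{1-n}$ over the planes $\{x+i\e\cA_0x\}$ and $\e^{-1/n}\Pi_j+ig_j(0)$. The field $V$ is of order $\rho^\delta$, with the corresponding decay for two derivatives. So the perturbed ends are graphs, over the same planes, of functions which tend to $0$ at infinity. This gives (ii). Their second fundamental form is of order $\rho^{\delta-2}$, so $|B|^n$ is integrable.

\medskip

{\bf Convergence.} By (\ref{eq:f}), on compact sets which avoid the points $x_j$, $\e^{1/n}G$ converges smoothly to $\Pi_0$ and the rescaled $j$-th cap converges smoothly to $\Pi_j$. By (\ref{eq:param}), and because $q_j-p_j\to0$ and $\beta(\e)\to\alpha$, the submanifold $M-p_j$ converges smoothly on compact sets to $(n\alpha_j)^{1/n}H_{\cR_j}$. At both scales, (\ref{eq:nonlinear}) shows that the perturbation tends to $0$ locally in $C^{2,1/2}$. Schauder estimates for minimal graphs improve the resulting convergence to $C^\infty$. This proves (iii) and (iv). \hfill $\Box$

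\end{document}
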